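\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\cA{{\cal A}}\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cE{{\cal E}}
\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cL{{\cal L}}
\def\cO{{\cal O}}\def\cP{{\cal P}}\def\cU{{\cal U}}
\def\bbS{\mathbb{S}}\def\bbR{\mathbb{R}}\def\bbC{\mathbb{C}}
\def\CP{\mathbb{CP}}\def\ii{\mathrm{i}}

\begin{document}

\begin{center}
{\LARGE\bf The Hidden Symmetries of Single-Mode Superstrata}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine exactly which asymptotically-AdS$_3\times\bbS^3$ single-mode superstrata (original, supercharged or hybrid) have a hidden symmetry. Every such geometry is conformal to part of a smooth space-time $\bbR\times\bbS^5$, and its null geodesic problem reduces to motion on a round two-sphere with a polynomial potential and centrifugal terms. This reveals two new infinite families, with mode numbers $(k,0,0)$ and $(k,k,0)$, in which the null geodesics are completely integrable and the massless wave equation separates. We then prove that these families, together with the known ones with $k=1$ and the supercharged $(2,1,n)$ family, exhaust the list. In every other single-mode superstratum, for any non-zero amplitude, each conformal Killing tensor of any rank is built from the metric and the four manifest Killing vectors. In particular, no choice of coordinates separates the Hamilton-Jacobi equation.
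\end{abstract}

\tableofcontents

\section{Introduction}

Superstrata are smooth, horizonless supergravity solutions that carry the charges of the D1-D5-P black hole and have known duals in the D1-D5 CFT \cite{Habemus,Deep}. The simplest ones contain a single wave, labelled by three integers $(k,m,n)$. The wave has two possible polarizations. These give the ``original'' and the ``supercharged'' solutions \cite{Supercharged}, and their superposition gives the ``hybrid'' solutions \cite{Symbiosis}.

Much of what is known about probes of these geometries rests on a discovery of Bena, Turton, Walker and Warner \cite{BTWW}. They found that the original $(1,0,n)$ solutions have a conformal Killing tensor of rank two, which makes the null geodesics integrable and the massless wave equation separable. This has allowed, for example, detailed computations of response functions \cite{Thermal}. They also found that the original $(2,1,n)$ solutions separate in the standard bipolar coordinates only for special values of the conserved momenta.

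Two more separable families have since been found: the supercharged $(2,1,n)$ solutions \cite{Symbiosis} and the original $(1,1,n)$ solutions. The latter came out of a systematic, but not exhaustive, search by Walker \cite{Walker}. Separability for $k=1$ was examined from the viewpoint of consistent truncation in \cite{PWW}, and earlier work on two-charge geometries appears in \cite{CL}. On the negative side, recent numerical studies of the original $(2,1,n)$ family indicate weak chaos \cite{Berry,Brick}.

This leaves the classification problem open. An equation that does not separate in one coordinate system may separate in another, and a system that separates in none may still have a Killing tensor of higher rank. There is also a practical obstacle: for general $(k,m,n)$, part of the metric has been given only as a quadrature \cite{Deep,Walker}.

Here we solve the problem for all mode numbers, polarizations and amplitudes. Failure to separate in bipolar coordinates does turn out to be misleading. The $(k,0,0)$ and $(k,k,0)$ solutions separate for every $k$, in coordinates that mix AdS$_3$ with $\bbS^3$. As far as we know, this has not been noticed before. In \cite{Bombini}, for instance, the wave equation on the $(k,0,0)$ backgrounds was treated exactly for $k=1$ and only perturbatively for $k>1$. We prove that all the remaining solutions have no hidden symmetry of any rank.

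The proof uses the monodromy of variational equations, a method due to Ziglin \cite{Ziglin} and developed in \cite{Yoshida,MR}. An analytic non-integrability result for strings on a two-charge fuzzball was obtained in \cite{EM}. The main new step is to take limits of the complexified {\it conserved momenta}, with the background held fixed. This is why the result holds for every amplitude, including those that produce arbitrarily deep throats.

In Section \ref{sec:setup} we move the geodesic problem to $\bbR\times\bbS^5$ and state the results. Section \ref{sec:sol} extracts what we need from the BPS equations. Section \ref{sec:int} describes the integrable families and Section \ref{sec:non} rules out all the others. Section \ref{sec:disc} contains concluding remarks.

\section{The five-sphere, separability and Killing tensors}
\label{sec:setup}

We use the conventions of \cite{BTWW} and work in the decoupling limit. The supertube radius $a>0$ can be set to $1$ by rescaling $r$ and the amplitudes, which multiplies the metric by a constant. Then
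\begin{align}
ds_6^2&=-\frac{2}{\sqrt\cP}(dv+\beta)\Big(du+\omega+\tfrac12\cF(dv+\beta)\Big)+\sqrt\cP\,ds_4^2\,,\\
ds_4^2&=\Sigma\Big(\frac{dr^2}{r^2+1}+d\theta^2\Big)+(r^2+1)\sin^2\theta\,d\varphi_1^2+r^2\cos^2\theta\,d\varphi_2^2\,,
\end{align}
with $\Sigma=r^2+\cos^2\theta$ and
\begin{equation}
\beta=\frac{R_y}{\sqrt2\,\Sigma}(\sin^2\theta\,d\varphi_1-\cos^2\theta\,d\varphi_2)\,,\qquad
\omega=\frac{R_y}{\sqrt2}\Big[\Big(\frac{\sin^2\theta}{\Sigma}+\hat\omega_1\Big)d\varphi_1+\Big(\frac{\cos^2\theta}{\Sigma}+\hat\omega_2\Big)d\varphi_2\Big].
\end{equation}
Introduce $\rho=r^2$, $s=\sin^2\theta$, $x=(1+\rho)^{-1}$ and
\begin{equation}
y_1=1-x\,,\qquad y_2=xs\,,\qquad y_3=x(1-s)\,,\qquad \sigma\equiv1-y_2=x\Sigma\,.
\end{equation}
These satisfy $y_1+y_2+y_3=1$ and $y_3+y_1y_2=\sigma x$.

A single-mode superstratum is specified by integers $k\ge1$, $0\le m\le k$, $n\ge0$ and by two real amplitudes $(b,c)\ne(0,0)$, usually written $(b_4,c_4)$. The original solutions have $c=0$ and the supercharged ones have $b=0$. We label modes as in \cite{Symbiosis,Walker}, so that $c\neq0$ requires $1\le m\le k-1$ and $n\ge1$. We write $N=k+n$. The warp factor is
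\begin{equation}
\Pi\equiv\frac{2\Sigma^2\cP}{R_y^2}=C-b^2\Delta\,,\qquad \Delta\equiv y_1^n\,y_2^{k-m}\,y_3^m\,,\qquad C\equiv\frac{2Q_1Q_5}{R_y^2}\,.
\end{equation}
Regularity fixes $C$ in terms of the amplitudes, and with that value $\Pi>0$ whenever all $y_i\ge0$ \cite{Deep,Symbiosis}.

Now define
\begin{equation}
T=\frac{\sqrt2}{R_y}(u+v)\,,\quad \psi_1=\frac{\sqrt2}{R_y}v\,,\quad \psi_2=\varphi_1\,,\quad \psi_3=\psi_1-\varphi_2\,,\qquad X_i=\sqrt{y_i}\,,\quad z_i=X_i\,e^{\ii\psi_i}.
\end{equation}
The $z_i$ are the holomorphic coordinates of \cite{Symbiosis,Holomorphic}. They lie on the unit $\bbS^5\subset\bbC^3$, and the $X_i$ lie on the unit $\bbS^2$. Let $E$ and $L_i$ be the momenta conjugate to $T$ and $\psi_i$, and let $L=L_1+L_2+L_3$. We call $(E,L_i)$ the charges. Explicitly,
\[
\tfrac{R_y}{\sqrt2}\,p_u=E\,,\qquad \tfrac{R_y}{\sqrt2}\,p_v=E+L_1+L_3\,,\qquad p_{\varphi_1}=L_2\,,\qquad p_{\varphi_2}=-L_3\,.
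\]
We trade $(\hat\omega_1,\hat\omega_2,\Pi)$ for three functions $V_i$:
\begin{equation}
\hat\omega_1=\frac{y_2(V_2-2)}{\sigma}\,,\qquad \hat\omega_2=\frac{y_1y_3\,\gamma}{\sigma}\,,\qquad \gamma\equiv V_1-V_3\,,\qquad \sum_iy_iV_i=\Pi\,.
\label{Vdef}
\end{equation}

Null geodesics are the orbits with $\cH=0$ of the Hamiltonian
\begin{equation}
\cH\equiv\frac{\Sigma\sqrt\cP}{x}\,g^{MN}p_Mp_N=\frac\Sigma x\Big[\,|p-\beta p_v-\omega p_u|_4^2-\cP\,p_u(2p_v-\cF p_u)\Big].
\label{Hdef}
\end{equation}
The terms containing $p_r$ and $p_\theta$ make up the kinetic term of the round $\bbS^2$. Thus $\cH=|p|^2_{\bbS^2}+W$, where
\[
W=\frac{\big[\sigma L_2-y_2(L_1+L_3+EV_2)\big]^2}{\sigma y_2}+\frac{\big[L_1y_3-L_3y_1-Ey_1y_3\gamma\big]^2}{\sigma y_1y_3}-\frac{\Pi E}{\sigma}\big[2(L_1+L_3)+(2-\cF)E\big].
\]
Expanding in $E$ and using (\ref{Vdef}) gives
\begin{equation}
W=\sum_i\frac{L_i^2}{y_i}-L^2-2E\sum_iV_iL_i+E^2B\,,\qquad B\equiv\frac{y_2V_2^2+y_1y_3\gamma^2+\Pi(\cF-2)}{\sigma}\,.
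\label{W}
\end{equation}
The centrifugal terms complete the kinetic term of the round $\bbS^5$, and so
\begin{equation}
\cH=|p|^2_{\bbS^5}-L^2-2E\sum_iV_iL_i+E^2B\,.
\label{H5}
\end{equation}

A conformal Killing tensor is a homogeneous polynomial $K$ in the momenta, with smooth coefficients, such that $\{\cH,K\}$ is a multiple of $\cH$. Its rank is its degree. We only require $K$ to be defined on some connected open set, and we do not require it to respect any isometry. We call $K$ {\it trivial} if it equals a polynomial in the four charges with constant coefficients, plus a multiple of $\cH$.

Our results are the following.
\begin{itemize}
\item[(i)] For every single-mode superstratum, $V_i$ and $B$ are polynomials in the $y_j$.
\item[(ii)] If
\begin{equation}
k=1\,,\qquad\text{or}\qquad k=2\ \text{ and }\ b=0\,,\qquad\text{or}\qquad n=0\ \text{ and }\ m\in\{0,k\}\,,
\label{list}
\end{equation}
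then these polynomials depend on only one of the $y_j$. There is a non-trivial conformal Killing tensor of rank two, the null geodesics are completely integrable, and the massless wave equation separates.
\item[(iii)] For every single-mode superstratum not listed in (\ref{list}), all conformal Killing tensors of all ranks are trivial.
\end{itemize}
The first two entries of (\ref{list}) are the families found in \cite{BTWW,Symbiosis,Walker}. The third entry for $k\ge2$, and statement (iii), are the main results of this paper.

Separation of the null Hamilton-Jacobi equation produces a complete set of conformal Killing tensors of rank at most two \cite{KM}, so (iii) excludes separation in any coordinates. It also covers massive probes. An ordinary Killing tensor is a conformal one, so by (iii) it is a polynomial in the charges plus $g^{MN}p_Mp_N$ times a Killing tensor of lower rank. By induction it is a polynomial in the charges and the mass.

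\section{Single-mode superstrata as polynomials}
\label{sec:sol}

\subsection{The second layer of BPS equations}

Define
\[
h_2=\frac{n(k-m)}{k}\,b+c\,,\qquad h_3=\frac{nm}{k}\,b-c\,,\qquad h_1=mb+h_3\,,
\]
so that $h_2+h_3=nb$ and $h_1+h_2=(m+n)b$. Let $\cA=\cA_\rho+\cA_s$, with $\cA_\rho=\partial_\rho\,\rho(1+\rho)\,\partial_\rho$ and $\cA_s=\partial_s\,s(1-s)\,\partial_s$. This is $\Sigma/4$ times the Laplacian of the base. After coiffuring, the second layer of BPS equations \cite{Deep,Symbiosis,Walker} has the components
\begin{align}
(1+\rho)\,\partial_\rho\hat\omega_2+(1-s)\,\partial_s\hat\omega_1+\frac{(1+\rho)(1-s)}{\Sigma^2}\,\cF&=\frac{b\,h_1\Delta}{\Sigma}\,,\label{bpsa}\\
\rho\,\partial_\rho\hat\omega_1-s\,\partial_s\hat\omega_2-\frac{\rho s}{\Sigma^2}\,\cF&=-\frac{b\,h_2\Delta}{\Sigma}\,,\label{bpsb}\\
\cA\cF&=\Delta\Big[\frac{h_1^2}{(1+\rho)(1-s)}+\frac{h_2^2}{\rho s}\Big].\label{bpsc}
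\end{align}
The superstratum is the solution for which $\cF$ and $\hat\omega_1d\varphi_1+\hat\omega_2d\varphi_2$ are regular away from the supertube $\Sigma=0$, the functions $\cF$ and $\hat\omega_i$ vanish at infinity, and $\cF$ and $\Sigma\hat\omega_i$ are bounded at the supertube.

These conditions determine it uniquely. This is clear for $\cF$. The homogeneous forms of (\ref{bpsa}) and (\ref{bpsb}) imply $\cA(\hat\omega_1+\hat\omega_2)=0$. Hence, for the difference of two solutions, $\hat\omega_1+\hat\omega_2$ is a multiple of $1/\Sigma$. It must vanish at the origin $r=\theta=0$, so it is zero. The same equations then make $\hat\omega_1$ constant, and therefore zero.

Write $\partial_i=\partial/\partial y_i$ and $\cE=\sum_iy_i\partial_i$. The operators
\begin{equation}
\partial_{ij}=\partial_i-\partial_j\,,\qquad \nabla_i=\partial_i-\cE\,,\qquad \cL=(\cE+1)^2-\sum_i\partial_i\,y_i\,\partial_i
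\end{equation}
are well defined on the plane $\sum_i y_i=1$, so any one of the $y_i$ may be eliminated before applying them. In the variables $(\rho,s)$,
\begin{equation}
\begin{gathered}
x\,\partial_{13}=(1+\rho)\partial_\rho+s\partial_s\,,\qquad x\nabla_2=(1-s)\partial_s-\rho\partial_\rho\,,\\
x\,\partial_{23}=\partial_s\,,\qquad x\nabla_1=\partial_\rho\,,\qquad \cA(xf)=-x^2\cL f\,.
\end{gathered}
\end{equation}
Equation (\ref{bpsc}) becomes
\begin{equation}
\cF=xf\,,\qquad \cL f=-\Delta\Big(\frac{h_1^2}{y_3}+\frac{h_2^2}{y_1y_2}\Big).
\label{feq}
\end{equation}
The source is a polynomial, because $h_1=0$ if $m=0$, and $h_2=0$ if $n=0$ or $m=k$. The operator $\cL$ sends a monomial of degree $j$ to $(j+1)^2$ times itself, plus monomials with lowered exponents. It is therefore invertible on polynomials, and $f$ is a polynomial. This is the known solution for $\cF$ \cite{Deep}.

The combinations $y_1y_2\times$(\ref{bpsa})$\,+\,y_3\times$(\ref{bpsb}) and (\ref{bpsa})$\,-\,$(\ref{bpsb}) give
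\begin{align}
(1-\nabla_2)\gamma+\partial_{13}V_2&=b\Delta\Big(\frac{h_1}{y_3}-\frac{h_2}{y_1y_2}\Big),\label{E1}\\
2+(m+n)b^2\Delta-\partial_{13}(y_1y_3\gamma)-(1+y_2\nabla_2)V_2&=\cF\,.\label{E2}
\end{align}

\subsection{The polynomial solution}

We make the Ansatz
\begin{equation}
V_i=\Pi+\nabla_i\Phi+(\delta_{i1}-y_1)\chi\,,\qquad \eta\equiv y_1\chi\,,
\label{ansatz}
\end{equation}
which satisfies $\sum_i y_iV_i=\Pi$ identically. Since $[\partial_{13},\nabla_2]=-\partial_{13}$, the function $\Phi$ drops out of (\ref{E1}). Using $\nabla_2+y_1\partial_{13}=\sigma\partial_{23}$, what remains is
\begin{equation}
\partial_{23}\chi=\frac{b\Delta}{y_1}\Big(\frac{h_2}{y_2}-\frac{h_3}{y_3}\Big).
\label{chi}
\end{equation}
The right-hand side is again a polynomial. We choose any polynomial solution, taking $\chi=0$ if $b=0$ or $n=0$. Equation (\ref{E2}) becomes
\begin{equation}
\cF=\cF_0+\cD\Phi\,,\qquad \cF_0\equiv2-C+b^2\Delta+2\eta+\sigma\,(Nb^2\Delta-\nabla_1\eta)\,,
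\label{Phieq}
\end{equation}
where $\cD\Phi\equiv-\partial_{13}(y_1y_3\partial_{13}\Phi)-(1+y_2\nabla_2)\nabla_2\Phi$. This operator has the equivalent forms
\begin{equation}
\cD\Phi=\sigma(\cL-1)\Phi-2y_2\nabla_2\Phi=\sigma^2\cL\Big(\frac\Phi\sigma\Big)=-\Sigma\,\cA\Phi+2\big[\rho(1+\rho)\partial_\rho-s(1-s)\partial_s\big]\Phi\,.
\label{Dforms}
\end{equation}

We must show that (\ref{Phieq}) has a polynomial solution $\Phi$ for a suitable value of $C$. The obstruction lies on the complex line $\Sigma=0$, that is, $s=1+\rho$. For a polynomial $F$ define
\begin{equation}
J[F]=\rho(1+\rho)\,(\partial_\rho-\partial_s)F\,\big|_{\Sigma=0}\,,\qquad\text{so that}\qquad \frac{d}{d\rho}J[F]=\cA F\,\big|_{\Sigma=0}\,.
\end{equation}
The last form in (\ref{Dforms}) gives $J[\cD\Phi]=0$.

Conversely, {\it if $J[F]$ is constant, then $F=\cD\Phi+\text{const}$ for some polynomial $\Phi$.} To prove this, note that the polynomials in the $y_i$ are spanned by $x^js^l$ with $j\ge l$, and that
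\[
\cD(x^js^l)=\Big[\big(j(j-1)-l(l-1)\big)x^j-j^2x^{j+1}\Big]s^{l+1}+\text{lower powers of }s\,.
\]
As $j$ runs over $j\geq\max(l,1)$, the brackets span all powers of $x$ greater than $\max(l,1)$. By descending induction on the power of $s$, we can therefore reduce $F$, modulo the image of $\cD$, to the form $\alpha y_2+F_1(x)$. For this remainder $J=-2\alpha\rho-(1-x)F_1'(x)$, which is constant only if $\alpha=0$ and $F_1'=0$.

It remains to evaluate $J$ on $\cF-\cF_0$. On $\Sigma=0$ we have $1/s=x$ and $1-s=-\rho$, so (\ref{chi}) gives $\partial_s\eta=b\Delta(h_2x+h_3/\rho)$ there. Hence, on this line,
\[
(\partial_\rho-\partial_s)\cF_0=b^2(\partial_\rho-\partial_s+2Nx)\Delta-2\partial_s\eta=b\,(h_2-h_1)\,\Delta\,\Big(\frac1\rho-x\Big),
\]
and $J[\cF_0]=b(h_2-h_1)\Delta$. Since $\Delta=(-1)^m(\rho x)^{m+n}$ on the line,
\[
\frac{d}{d\rho}J[\cF_0]=\frac{(h_2^2-h_1^2)\,\Delta}{\rho(1+\rho)}\,.
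\]
This is precisely the right-hand side of (\ref{bpsc}) at $\Sigma=0$. Thus $J[\cF-\cF_0]$ is constant, and (\ref{Phieq}) has a polynomial solution once the leftover constant is absorbed into $C$.

The $V_i$ are therefore polynomials. The first form in (\ref{Dforms}) now gives
\begin{equation}
\cF=2+\Pi-2y_2V_2-\sigma G\,,\qquad G\equiv2\Pi-Nb^2\Delta+(\nabla_1-2)\eta+(1-\cL)\Phi\,.
\label{G}
\end{equation}
Substituting this into (\ref{W}), the pole in $\sigma$ cancels:
\begin{equation}
B=\sum_iy_iV_i^2-\Pi\,G\,.
\label{B}
\end{equation}
By (\ref{Vdef}), our solution obeys the boundary conditions, so it is the superstratum. The regularity condition at the supertube, namely that $g_{\varphi_1\varphi_1}$ be finite at $y_2=1$, requires $\Pi=2V_2-2+\cF$ there. This holds by (\ref{G}), so $C$ has its standard value. This proves (i).

\subsection{Leading behavior}
\label{ss:deg}

Hold $y\equiv y_1$ fixed, and view all functions as polynomials in $t\equiv y_2$, with $y_3=1-y-t$. Then $\partial_{13}=\partial_y$ and $\nabla_2=(1-t)\partial_t-y\partial_y$. We have $\Delta=(-1)^my^nt^k+\dots$, and $\cF$ has degree at most $k-1$ by (\ref{feq}). We claim that
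\begin{equation}
\deg_tV_i\le k-1\,,\qquad \deg_tB\le2k-2\,,\qquad V_2-V_3=-(-1)^mb^2y^n\,t^{k-1}+O(t^{k-2})\,.
\label{deg}
\end{equation}

Suppose that the larger of the degrees of $\gamma$ and $V_2$ were $d\ge k$, and let $\hat\gamma(y)$ and $\hat v(y)$ be their coefficients of $t^d$. Equation (\ref{E1}) at order $t^d$ and equation (\ref{E2}) at order $t^{d+1}$ would give
\[
(y\partial_y+d+1)\hat\gamma+\hat v'=0\,,\qquad (y\hat\gamma)'+(y\partial_y+d)\hat v=0\,.
\]
By the first equation, $\hat\gamma$ vanishes or has lower degree in $y$ than $\hat v$. The top coefficient of the second then forces $\hat v=0$, and so $\hat\gamma=0$, which is a contradiction. The bounds on $V_3$ and $V_1$ follow from $\sigma V_3=\Pi-y_2V_2-y_1\gamma$, and the bound on $B$ follows from (\ref{W}). The last claim follows from $t(V_2-V_3)=\Pi-y_1V_1-xV_3$.

For the supercharged solutions we need more detail. Hold either $y=y_1$ or $y=y_3$ fixed, again with $t=y_2$, and define
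\begin{equation}
M_d=(y\partial_y+d)^2-\partial_y\,y\,\partial_y\,,\qquad M_d\,y^j=(j+d)^2y^j-j^2y^{j-1}\,.
\end{equation}
For $d\ge1$ this is invertible on polynomials. At leading order in $t$,
\begin{equation}
\cL\big(\phi(y)\,t^d\big)=t^dM_{d+1}\phi+\dots\,,\qquad \cD\big(\phi(y)\,t^d\big)=-t^{d+1}M_d\,\phi+\dots\,.
\label{lead}
\end{equation}
For $b=0$, the equations to which we will apply this are
\begin{equation}
\cL f=-c^2\,\frac{\sigma x\,\Delta}{y_1y_2y_3}\,,\qquad xf=2-C+\cD\Phi\,.
\label{super}
\end{equation}

These solutions also have a reflection property. The last form in (\ref{Dforms}) gives $\cA\cD=-\Sigma\,\cO$, with $\cO=\cA^2-2\cA_\rho+2\cA_s$. Hence $\cO\Phi=-c^2x^4\Delta/(y_1y_2y_3)$. The only polynomials annihilated by $\cO$ are constants, because $\cO(x^js^l)$ has leading term $j^2(j+1)^2x^{j+2}s^l$. Since $\cO$ is invariant under $s\to1-s$, replacing $m$ by $k-m$ simply exchanges $y_2$ and $y_3$ in $\Phi$.

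\subsection{The $(k,m,0)$ solutions}
\label{ss:n0}

For $n=0$ everything is explicit. Eliminate $y_1$, let $\Box_i=\partial_iy_i\partial_i$, and define homogeneous polynomials $U_j(y_2,y_3)$ of degree $j$ by
\begin{equation}
U_k=b^2\Delta\,,\qquad U_{j-1}=j^{-2}\,(\Box_2+\Box_3)\,U_j\,,\qquad U\equiv\sum_{j=0}^{k-1}U_j\,.
\end{equation}
Take $\Phi=-\sum_{j=1}^kU_j/j$ and $C=2+U_0$. Then (\ref{ansatz}) and (\ref{G}) give
\begin{equation}
V_1=2+U\,,\qquad V_{2,3}=2+U+\partial_{2,3}\Phi\,,\qquad G=4+U\,,
\label{n0}
\end{equation}
and
\[
\cF=(y_3\partial_3-y_2\partial_2)\Phi-y_2U=-x\sum_{j=1}^kj^{-2}\,\Box_3U_j\,.
\]
The last equality holds monomial by monomial. When $\cL$ acts on $\cF/x$ the sum telescopes to $-\Box_3U_k=-m^2b^2\Delta/y_3$, as (\ref{feq}) requires. Here too, replacing $m$ by $k-m$ exchanges the labels $2$ and $3$.

\section{The integrable families}
\label{sec:int}

\subsection{Geodesics}

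For $k=1$, the bounds (\ref{deg}) say that $V_i$ and $B$ depend only on $y_1$. For $k=2$ and $b=0$, the function $\cF$ has degree at most one in $t$ at fixed $y_1$. Equations (\ref{lead}) and (\ref{super}) then give $\Phi=\Phi(y_1)$, and the same conclusion follows from (\ref{ansatz}) and (\ref{B}).

For the $(k,0,0)$ solutions, $U_j=b^2y_2^j$ and $\partial_2\Phi=-U$. Equations (\ref{n0}) and (\ref{B}) give
\begin{equation}
\cH=|p|^2_{\bbS^5}-(L+2E)^2-2b^2E\,(E+L_1+L_3)\,\frac{1-y_2^k}{1-y_2}\,.
\label{Hk00}
\end{equation}
This can also be read off directly from (\ref{Hdef}), since these solutions have $\hat\omega_i=\cF=0$ and $\Pi=2+b^2(1-y_2^k)$. The Hamiltonian of the three-charge $(k,k,0)$ solutions follows by exchanging the labels $2$ and $3$.

Suppose then that $V_j$ and $B$ depend only on $y_i$, and let $j,l$ be the other two labels. The quadratic Casimir of the $SO(4)$ that rotates $(z_j,z_l)$ is
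\begin{equation}
\Xi=p_\vartheta^2+\frac{L_j^2}{\sin^2\vartheta}+\frac{L_l^2}{\cos^2\vartheta}\,,\qquad \tan^2\vartheta\equiv\frac{y_j}{y_l}\,.
\end{equation}
It commutes with $|p|^2_{\bbS^5}$, with $y_i$ and with the charges, and hence with $\cH$. The six functions $\cH,\Xi,E,L_1,L_2,L_3$ are independent and in involution, so the null geodesics are completely integrable.

For $i=1$ we have $\vartheta=\theta$, and $\Xi$ is the tensor of \cite{BTWW}. For the new families, restoring $a$, the separating coordinates are
\begin{equation}
\begin{aligned}
(k,0,0):&\qquad y_2=\frac{a^2\sin^2\theta}{r^2+a^2}\,,\qquad \tan\vartheta=\frac{r}{a\cos\theta}\,,\\
(k,k,0):&\qquad y_3=\frac{a^2\cos^2\theta}{r^2+a^2}\,,\qquad \tan\vartheta=\frac{r}{a\sin\theta}\,.
\end{aligned}
\end{equation}

These families have even more symmetry. Apart from the kinetic term, (\ref{Hk00}) contains $L_1$ and $L_3$ only through their sum. It therefore commutes with the whole $SU(2)$ that acts on $(z_1,z_3)$. The two extra generators are conformal Killing vectors. They are not isometries, because the factor $x$ in (\ref{Hdef}) is not invariant.

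\subsection{The wave equation}

Since $\sqrt{-g}=\Sigma\sqrt\cP\,r\sin\theta\cos\theta$, a massless mode $\Psi\,e^{\ii(ET+\sum L_i\psi_i)}$ obeys $4\cA\Psi=xW\Psi$. Setting $\Psi=x\widetilde\Psi$ turns this into $(4\cL+W)\widetilde\Psi=0$. On such modes, $4\cL+\sum_i L_i^2/y_i$ equals $4$ minus the Laplacian of the round $\bbS^5$. The wave equation is thus a Schr\"odinger equation on $\bbS^5$ with a polynomial potential, and it separates whenever that potential depends on a single $y_i$.

For the $(k,0,0)$ family, the solutions are products of a function $R(y)$ of $y=y_2$ and a spherical harmonic of degree $\ell$ on the three-sphere with coordinates $(\vartheta,\psi_1,\psi_3)$. The function $R$ satisfies
\begin{equation}
\frac{4}{1-y}\big(y(1-y)^2R'\big)'=\Big[\frac{L_2^2}{y}+\frac{\ell(\ell+2)}{1-y}+4-(L+2E)^2-2b^2E(E+L_1+L_3)\frac{1-y^k}{1-y}\Big]R\,.
\label{ode}
\end{equation}
This completes the proof of (ii).

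\section{The non-integrable families}
\label{sec:non}

We first treat conformal Killing tensors that commute with the four charges, and call these {\it invariant}. We remove this restriction in Section \ref{ss:noninv}.

\subsection{Killing tensors are algebraic}
\label{ss:alg}

The charge $L$ generates the Hopf fibration of $\bbS^5$ over $\CP^2$. Let $\pi$ be the horizontal momentum and $\mathbf v$ the horizontal part of $\sum_i V_i\partial_{\psi_i}$. Since $\sum_i y_iV_i=\Pi$,
\begin{equation}
\cH=|\pi|^2-2E\,\mathbf v\cdot\pi-2\Pi\,EL+BE^2\,.
\label{Hopf}
\end{equation}
By (i), and because $\Pi>0$, this defines an analytic Lorentzian metric on all of $\bbR\times\bbS^5$.

We use the following standard result. In dimension at least three, trace-free conformal Killing tensors of a given rank correspond to the parallel sections of a finite-rank vector bundle, whose connection is built from the metric \cite{BCEG}. The construction is algebraic and does not depend on the signature. Two things follow. First, such tensors form a finite-dimensional space. Second, on a simply connected analytic manifold every local solution extends to a global one, by the argument used for Killing vectors in \cite{Nomizu}. We may therefore assume that $K$ is defined on all of $\bbR\times\bbS^5$.

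Let $K$ be invariant. Using $\cH=0$ to eliminate $|\pi|^2$, write $K=\sum_jK_j$, where $K_j$ is a trace-free tensor of rank $j$ on $\CP^2$ that depends polynomially on $E$ and $L$. Reduce $\{\cH,K\}$ in the same way. Its component of rank $j+1$ gives
\begin{equation}
\cC K_j=\text{terms linear in the $K_{j'}$ with $j'>j$ and in their first derivatives}\,.
\label{tri}
\end{equation}
Here $\cC$ is the conformal Killing operator of $\CP^2$, and the coefficients on the right are polynomial in $z_i,\bar z_i$. The system is triangular because the only part of the bracket that raises the degree in $\pi$ is the free geodesic flow on $\CP^2$.

By the Peter-Weyl theorem, a smooth tensor on $\CP^2$ is polynomial exactly when its $SU(3)$ translates span a finite-dimensional space. The operator $\cC$ commutes with $SU(3)$ and has a finite-dimensional kernel. Hence $K_j$ is polynomial whenever $\cC K_j$ is. Descending induction in (\ref{tri}) shows that all the $K_j$ are polynomial.

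An invariant $K$ is thus a rational function of the $X_i$, the momenta on $\bbS^2$ and the charges, and all of these may be taken complex. For fixed charges, the shell $\cH=0$ of the reduced problem on $\bbS^2$ is three-dimensional. We use the word {\it integral} for a conserved algebraic function of three such variables and of some parameters, which is not a function of the parameters alone. A non-trivial invariant $K$ provides an integral, with the charges as parameters. We will show that no integral exists.

\subsection{Limits and monodromy}
\label{ss:tools}

We need three facts. The first two are versions of Ziglin's argument \cite{Ziglin}, and the third is a special case of Kimura's classification \cite{Kimura}. We include the short proofs.

\paragraph{(A) Integrals survive limits.} Make an invertible change of the parameters and of the variables that depends algebraically on a new quantity $\lambda$. Suppose that the vector field of the flow, suitably normalized, has a limit as $\lambda\to0$. If the original flow has an integral, then so does the limiting flow.

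To see this, expand the integral as a Puiseux series in $\lambda$. The coefficients are algebraic functions, and not all of them depend on the parameters alone. The first one that depends on the variables is annihilated by the limiting vector field, since all earlier terms are annihilated identically.

Two special cases will be used. We may give a parameter any special value, by writing it as that value plus $\lambda$ times a new parameter. We may also pass to the variational equation along an orbit, by scaling the transverse displacement and momentum by $\lambda$. Parameters that no longer appear in the flow are given generic numerical values.

\paragraph{(B) Integrals constrain monodromy.} Consider a second-order linear equation for $q(\zeta)$ with rational coefficients, possibly inhomogeneous. Let $\cG$ be the Zariski closure of its monodromy group, acting on the two-dimensional space of solutions. If $\cG$ has a dense orbit, there is no integral.

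Indeed, the coefficients of the minimal polynomial of an integral are conserved, so there would be a rational integral $K(\zeta,q,q')$. At a generic fixed $\zeta$ it is invariant under $\cG$, and hence constant. So $K$ depends only on $\zeta$, and conservation makes it constant.

\paragraph{(C) Hypergeometric equations.} Suppose that an equation with three regular singular points has rational exponents at two of them and irrational exponents at the third. Then its monodromy is irreducible. Moreover $\cG\supset SL(2,\bbC)$, unless both rational exponent differences lie in $\frac12+\mathbb Z$.

On an invariant line, the three local eigenvalues would have product $1$, which is impossible. This proves irreducibility. The exponents at the third point have a rational sum, so the identity component of $\cG$ lies in $SL(2,\bbC)$ and contains a maximal torus. It is not a Borel subgroup, whose fixed line would be invariant under $\cG$. If it is the torus, the two other generators must both exchange its eigenlines. They are then traceless, which is the stated exception.

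\paragraph{Coordinates.} All our limits approach a point at infinity on the complexified $\bbS^2$. With $(i,j)=(1,3)$ or $(3,1)$, set
\begin{equation}
X_i=\frac{\ii w}{z}\,,\qquad X_2=\frac{1+z^2+w^2}{2z}\,,\qquad X_j=\frac{1-z^2-w^2}{2\ii z}\,.
\label{chart}
\end{equation}
The round metric becomes $-(dz^2+dw^2)/z^2$. After reparametrizing the orbits, the reduced problem is
\begin{equation}
\dot z^2+\dot w^2=\cU\,,\qquad \ddot z=\tfrac12\partial_z\cU\,,\qquad \ddot w=\tfrac12\partial_w\cU\,,\qquad \cU\equiv-W/z^2\,.
\label{newton}
\end{equation}
The scaling $(z,w)\to\lambda(z,w)$ is an isometry. It keeps $y\equiv y_i=-w^2/z^2$ fixed, and it gives $t=y_2=(2\lambda z)^{-2}\big(1+O(\lambda^2)\big)$.

\subsection{The families with $b\ne0$, $n\ge1$ and $k\ge2$}

This case includes all the hybrid solutions. Take $i=1$, scale $(z,w)$ by $\lambda$, and set
\[
L_{2,3}=\tfrac12(L-L_1)\pm\frac{\mu}{\lambda}\,,\qquad E=\lambda^{2k-1}\hat E\,.
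\]
In (\ref{W}), the sum $L_2^2/y_2+L_3^2/y_3$ is $O(\lambda)$, because the leading terms cancel. By (\ref{deg}), $E^2B=O(\lambda^2)$, and the only part of $E\sum_i V_iL_i$ that survives is $E(V_2-V_3)\mu/\lambda$. The limit is
\begin{equation}
\cU=\frac{L_1^2}{w^2}+\frac{L^2}{z^2}+\kappa\,\frac{w^{2n}}{z^{2N}}\,,
\end{equation}
where $\kappa$ is a non-zero numerical multiple of $b^2\mu\hat E$.

We look for a straight-line orbit, as in \cite{Yoshida}. Put $z=\varrho\cos\alpha$ and $w=\varrho\sin\alpha$, and reparametrize so that
\[
\Big(\frac{\dot\varrho}{\varrho}\Big)^2+\dot\alpha^2=\cU_0(\alpha)+\varrho^{2-2k}\,\cU_1(\alpha)\,,\qquad \cU_0=\frac{L_1^2}{\sin^2\alpha}+\frac{L^2}{\cos^2\alpha}\,,\qquad \cU_1=\kappa\,\frac{\sin^{2n}\alpha}{\cos^{2N}\alpha}\,.
\]
Choose $\alpha_*$ with $\sin^2\alpha_*=-n/k$ and $\cos^2\alpha_*=N/k$, and take $L_1=n$ and $L=N$. At $\alpha_*$ one has
\[
\cU_0=k^2\,,\qquad \cU_0'=\cU_1'=0\,,\qquad \cU_0''=8k^2\,,\qquad \cU_1''=4k\,\cU_1\,.
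\]
Hence $\alpha=\alpha_*$ is an orbit. Along it, $(\dot\varrho/\varrho)^2=k^2(1-\zeta)$, where $\zeta\equiv-\varrho^{2-2k}\,\cU_1(\alpha_*)/k^2$.

Now apply (A) again, with $\alpha=\alpha_*+\lambda q$ and with $L_1-n$ of order $\lambda$. The detuning of $L_1$ produces a constant force of any size we choose, so $\ddot q=k^2(4-2k\zeta)q+\text{const}$. In terms of $\Theta=\zeta\,\partial_\zeta$ this reads
\begin{equation}
\Big[\Theta^2-\frac1{(k-1)^2}\Big]q-\zeta\Big[\Theta^2+\frac\Theta2-\frac{k}{2(k-1)^2}\Big]q=\delta\,,
\label{nveA}
\end{equation}
with $\delta$ an arbitrary constant.

For $\delta=0$ the equation is hypergeometric, with exponents
\[
\pm\frac1{k-1}\ \text{ at }\zeta=0\,,\qquad 0,\ \frac12\ \text{ at }\zeta=1\,,\qquad \frac14\pm\frac{\sqrt{k^2+6k+1}}{4(k-1)}\ \text{ at }\zeta=\infty\,.
\]
For $k\ge2$ we have $(k+2)^2<k^2+6k+1<(k+3)^2$, so the last pair is irrational. The difference $2/(k-1)$ lies in $\frac12+\mathbb Z$ only for $k=5$. By (B) and (C), there is no integral when $k\ne5$.

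For $k=5$, take $\delta\ne0$, so that $\cG$ acts by affine maps. Its translations form a subspace of $\bbC^2$ that is invariant under the linear monodromy. By irreducibility, this subspace is $0$ or $\bbC^2$.

If it were $0$, then $\cG$ would be isomorphic to an irreducible linear group. It would therefore be reductive and have a fixed point. That point is a single-valued solution of (\ref{nveA}), which is rational because the singularities are regular. The exponents at $\zeta=1$ do not allow a pole there, so the solution is a Laurent polynomial. The second bracket in (\ref{nveA}) has no integer root, so the highest power must be $\zeta^{-1}$. The lowest power $\zeta^j$ then has $j\le-1$ and must satisfy $j^2=1/16$, which is impossible.

Hence $\cG$ contains all translations, and (B) excludes an integral for $k=5$ as well.

\subsection{The families with $b=0$ or $n=0$}

Two classes remain: $b=0$ with $k\ge3$, and $n=0$ with $1\le m\le k-1$. Both have $\chi=0$. By the reflections of Sections \ref{ss:deg} and \ref{ss:n0} we may assume $m\ge k-m$. Then $m\ge2$, except for the $(2,1,0)$ solution.

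When $\chi=0$, equations (\ref{W}), (\ref{ansatz}) and (\ref{B}) give
\begin{equation}
W=|dS|^2_{\bbS^2}-E\,\Pi\,\big[2L+E(G-\Pi)\big]\,,\qquad S\equiv\sum_iL_i\log X_i-\tfrac12E\,\Phi\,,
\label{grad}
\end{equation}
where we used $|dS|^2_{\bbS^2}=4\sum_i y_i(\nabla_iS)^2$. In one of the charts (\ref{chart}), suppose that
\begin{equation}
\Phi=\phi(y)\,t^d+O(t^{d-1})\,,\qquad d\ge1\,,\qquad \phi=\phi_0+\phi_1y+\dots\,,\qquad\phi_0\ne0\,,
\end{equation}
and define $\nu=\phi_1/(d\,\phi_0)$.

Scale $(z,w)$ by $\lambda$, and set $L_i=O(\lambda)$, $L_{2,j}=\frac12(L-L_i)\pm\mu/(4\lambda^2)$ and $E=(2\lambda)^{2d}\kappa$. Take the limit, and then specialize to $\mu=1$ and $\kappa=1/(d\,\phi_0)$. Up to a constant,
\begin{equation}
S\to-L\log z+\frac{z^2}2-\frac{z^{-2d}}{2d}+\frac{\Gamma w^2}2+O(w^4)\,,\qquad \Gamma\equiv1+\nu\,z^{-2d-2}\,.
\end{equation}
The functions $\Pi$ and $G$ have degree at most $d$ in $t$. If $b=0$, the second term of (\ref{grad}) vanishes in the limit. If $n=0$, we will take $i=3$ and $d=k-m$, and this term then has a finite limit proportional to $y^m$. Except for $(2,1,0)$, we therefore have
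\[
\cU=(\partial_zS)^2+(\partial_wS)^2+O(w^4)\,.
\]

\subsubsection{A criterion}

The line $w=0$ is an orbit, with $\dot z=\partial_zS$. In terms of $\zeta=z^2$, the orbit and its variational equation are
\begin{equation}
\dot\zeta=\frac{2Q}{\zeta^d}\,,\qquad Q\equiv\zeta^{d+1}-L\zeta^d+1\,,\qquad\qquad \ddot w=(\dot\Gamma+\Gamma^2)\,w\,.
\label{nveB}
\end{equation}
We claim that {\it there is no integral if $\nu$ is rational and is not an integer $\le1$.}

Equation (\ref{nveB}) is Fuchsian in $\zeta$, and its monodromy has unit determinant. It has a solution $w_+$ with $\dot w_+=\Gamma w_+$, so the monodromy is triangular. This solution obeys
\[
\frac{d\log w_+}{d\zeta}=\frac{\zeta^{d+1}+\nu}{2\zeta Q}\,,
\]
and the residue at a root $\zeta_*$ of $Q$ is $\frac12(\zeta_*^{d+1}+\nu)/(\zeta_*^{d+1}-d)$. Choose $L$ transcendental. The roots are then simple and transcendental, and the residues are irrational because $\nu\ne-d$. The diagonal part of $\cG$ is thus a full torus. So either $\cG$ is diagonalizable, or it is the whole triangular subgroup of $SL(2,\bbC)$, which has a dense orbit.

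Suppose that $\cG$ is diagonalizable, with second eigenvector $w_-$. Then $Y=w_+w_-$ is rational, and $\dot Y-2\Gamma Y$ is the Wronskian, a non-zero constant. After normalizing $Y$,
\begin{equation}
\zeta Q\,Y'-(\zeta^{d+1}+\nu)\,Y=\zeta^{d+1}\,.
\end{equation}
Because the residues are irrational, $Y$ has no poles at the roots of $Q$, and so it is a Laurent polynomial. The left-hand side maps
\[
\zeta^j\ \mapsto\ (j-1)\,\zeta^{j+d+1}-Lj\,\zeta^{j+d}+(j-\nu)\,\zeta^j\,.
\]
The highest power in $Y$ must therefore have $j=0$ or $j=1$. The lowest power then has $j\le1<d+1$, and so it must have $j=\nu$. This contradicts the assumption on $\nu$, and the claim follows from (B).

\subsubsection{The supercharged solutions with $k\ge3$}

Take $i=3$. The source in (\ref{super}) has leading term proportional to $y^{m-1}t^d$, with $d=N-m\ge2$. By (\ref{lead}), $f$ and $\Phi$ both have degree $d$ in $t$, and $M_{d+1}M_d\,\phi\propto y^{m-1}$. With $(d)_j=d(d+1)\cdots(d+j-1)$, the solution is, up to normalization,
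\[
M_d\,\phi=d^2\sum_{j=0}^{m-1}\Big[\frac{(d+1)_j}{j!}\Big]^2y^j\,,\qquad \phi=\sum_{j=0}^{m-1}(m-j)\Big[\frac{(d)_j}{j!}\Big]^2y^j\,.
\]
Hence $\nu=d(m-1)/m$. This exceeds $1$, so that the criterion applies, unless $d=m=2$.

The exception is $(k,m,n)=(3,2,1)$, and for it we use $i=1$ instead. The source then has leading term proportional to $(1-y)t^2$. Since
\[
M_3(5-3y)=48(1-y)\,,\qquad M_1(10-5y+y^2)=3(1-y)(5-3y)\,,
\]
equations (\ref{lead}) and (\ref{super}) give $d=1$ and $\phi\propto10-5y+y^2$. Thus $\nu=-\frac12$, and the criterion applies again.

\subsubsection{The $(k,m,0)$ solutions with $1\le m\le k-1$}

Take $i=3$, so that $d=k-m$. Let $u_0$ be the coefficient of $y_2^d$ in $U_d$, and let $u_1$ be the coefficient of $y_2^dy_3$ in $U_{d+1}$. Both are positive. No higher power of $y_2$ occurs, so the recursion gives $u_1=(d+1)^2u_0$. Since $\phi_0=-u_0/d$ and $\phi_1=-u_1/(d+1)$, we find $\nu=d+1>1$. The criterion settles every case with $m\ge2$.

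For $(2,1,0)$ we have $d=1$, $\phi=-\frac14b^2(1+2y)$, $\nu=2$ and $\kappa=-4/b^2$. In the limit, $E\Pi\to-4w^2/z^4$ and $E(G-\Pi)\to-z^{-2}+O(w^2)$. The second term of (\ref{grad}) therefore adds $-4w^2z^{-6}(2L-z^{-2})$ to $\cU$, and the variational equation becomes
\[
\ddot w=\Big(\dot\Gamma+\Gamma^2-\frac{8L}{\zeta^3}+\frac4{\zeta^4}\Big)w=\Big(1-\frac4{\zeta^2}\Big)w\,.
\]
Set $L=0$ and $\xi=1+\zeta^2$. Then $\dot\xi=4\xi$, and
\begin{equation}
16\,(\xi\partial_\xi)^2w=\frac{\xi-5}{\xi-1}\,w\,.
\end{equation}
The exponents are $\pm\sqrt5/4$ at $\xi=0$, then $0$ and $1$ at $\xi=1$, and $\pm\frac14$ at infinity. By (B) and (C), there is no integral.

This shows that every invariant conformal Killing tensor is trivial for all solutions outside (\ref{list}).

\subsection{Tensors that break the isometries}
\label{ss:noninv}

The group $\bbR\times U(1)^3$ acts on the finite-dimensional space of complex conformal Killing tensors of a given rank, taken modulo $\cH$. To finish the proof of (iii), we show that this action is trivial for the solutions outside (\ref{list}).

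Let $K=\exp(\alpha_0T+\sum_i\alpha_i\psi_i)\,\hat K$ be a simultaneous eigenvector. The reflection $(T,\psi_i)\to-(T,\psi_i)$ reverses the charges and preserves $\cH$, so it gives a second tensor $K'$. The product $KK'$ is invariant. On $\cH=0$ it is therefore a non-zero polynomial in the charges.

At a generic point and for generic charges, the shell $\cH=0$ is the curve $p_+p_-=-W$, where $p_\pm$ are the null components of the momentum on $\bbS^2$. On this curve $\hat K$ is a Laurent polynomial in $p_+$ with no zeros, so it is proportional to a single power $p_+^j$. The reflection does not act on $p_\pm$, so $KK'\propto p_+^{2j}$, and hence $j=0$.

Conservation of $K$ now reads
\[
2\,p\cdot\nabla_{\bbS^2}\hat K+\hat K\Big(\alpha_0\frac{\partial W}{\partial E}+\sum_i\alpha_i\frac{\partial W}{\partial L_i}\Big)=0\,.
\]
The first term is odd in $p_\pm$ and the second is independent of $p_\pm$, so each vanishes. Since $W$ is a non-degenerate quadratic form in the charges, all the $\alpha$'s are zero. Thus $U(1)^3$ acts trivially and $\partial_T$ acts nilpotently.

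If $\partial_T$ did not act as zero, there would be a tensor $K=T\,K_1+K_0$, where $K_1$ is a non-zero polynomial in the charges and $K_0$ is independent of $T$. Consider real null geodesics with $0<E\ll L$. Their charges fill an open set, so we can choose one with $K_1\ne0$. By (\ref{Hopf}), $|\pi|=O(\sqrt{EL})$ along it, and so
\[
\dot T=\frac{\partial\cH}{\partial E}=-2\Pi L+O(\sqrt{EL})
\]
is bounded away from zero. Then $T$ is unbounded. On the other hand, $K_0$ is bounded, because $\bbS^5$ is compact and the momenta are bounded. This contradicts the conservation of $K$, and completes the proof of (iii).

\section{Discussion}
\label{sec:disc}

A single-mode superstratum has a hidden symmetry exactly when its polynomial potential on $\bbS^5$ depends on just one of the $|z_i|^2$, and (\ref{list}) lists all the cases in which this happens. There is no single-mode superstratum that is integrable only by virtue of a Killing tensor of higher rank. Nor does integrability reappear at special amplitudes or at special mixtures of the two polarizations.

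The original solutions have the charges of a large black hole when $n+\sqrt{(k-m+n)(m+n)}>0$ and the amplitude is large enough \cite{Deep}. The $(k,0,0)$ and $(k,k,0)$ modes are precisely the ones that fail this condition. Within the black-hole regime, the families found in \cite{BTWW,Symbiosis,Walker} are therefore the only integrable ones.

The new families should nevertheless be useful, since they give separable backgrounds dual to states with arbitrarily long strands. Equation (\ref{ode}) reduces the normal-mode problem to an ordinary differential equation at finite amplitude, and may allow the correlators of \cite{Bombini} to be computed beyond perturbation theory. The conformal $SU(2)$ also persists in the multi-mode two-charge geometries of that paper. Those have $\hat\omega_i=\cF=0$ and $\Pi=\Pi(z_2,\bar z_2)$, so (\ref{Hk00}) holds with $b^2(1-y_2^k)$ replaced by $\Pi-2$.

Statement (iii) concerns conservation laws that are polynomial in the momenta and hold for all charges. It does not exclude integrability on special loci of the charges, such as the locus $L_2=L_3$ of the $(2,1,n)$ family found in \cite{BTWW}. It does not exclude smooth, non-algebraic conserved quantities on parts of the real phase space either. Our obstructions come from complex orbits, and so they say nothing about the size of the real chaotic regions, which appear to be thin in the cases studied numerically \cite{Berry,Brick}. Estimating that size remains an open problem, as does extending the classification to multi-mode and asymptotically flat superstrata.

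\end{document}
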